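\documentclass[11pt, a4paper]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{prop}{Proposition}[section]
\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}{Lemma}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\def\ep{\varepsilon}
\def\a{\mathfrak a}
\def\R{\mathbb R}
\def\K{{\mathcal K}}
\def\A{{\mathcal A}}
\def\M{{\mathcal M}}
\def\Su{{\mathcal S}}
\def\one{\mathbf 1}
\def\ul{{\rm ul}}

\begin{document}

\title[Nonlocal diffusion with reaction]{Large time behavior for a nonlocal diffusion equation with reaction: the critical exponent and the sharp universal decay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the sharp universal decay of the global nonnegative solutions of $u_t=J*u-u+u^p$, for bounded data of any size and any behavior at infinity. If $J$ has a finite second moment, $N\ge3$ and $p>1+2/N$, the largest mass that a global solution can have in a unit ball at time $t$ is of order $t^{N/2-p/(p-1)}$ for $p<N/(N-2)$, of order $(\log t)^{-(N-2)/2}$ for $p=N/(N-2)$, and of order one for $p>N/(N-2)$. Both the rates and the critical exponent differ from those of the semilinear heat equation. We also find smooth compactly supported data whose rescaled solutions converge to a self-similar solution with a Dirac source. For symmetric kernels with no moment or scaling condition, we prove that the critical exponent for decay, and for the parabolic Liouville theorem, is the integrability exponent of the Green function.
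\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the nonlocal Fujita problem
\begin{equation}\label{problem}
\begin{cases}
u_t=\int J(x-y)\big(u(y,t)-u(x,t)\big)\,dy+u^p=Lu+u^p&\mbox{in }\R^N\times(0,\infty),\\
u(x,0)=u_0(x)&\mbox{in }\R^N,
\end{cases}
\end{equation}
where $p>1$, $u_0\ge0$ is bounded and $J$ is an even probability density.

One may think of $u$ as the density of a species whose individuals make jumps distributed according to $J$ and reproduce at a rate that grows with the density. The same operator appears in models of phase transitions, see \cite{BCh,BFRW,F}.

\medskip

Large solutions of \eqref{problem} blow up. We ask what happens to all the others as $t\to\infty$, and whether the answer is the one obtained when $L$ is replaced by a multiple $\a\Delta$ of the Laplacian.

For the linear equation and for the absorption $-u^p$, this replacement gives the right answer when $J$ is smooth, radial and compactly supported \cite{ChChR,IR,PR,STW,TW}. In particular, Terra and Wolanski \cite{TW} proved that the parabolic rescalings of a solution are compact, although $L$ has no regularizing effect, and that their limits solve the local equation. They also proposed to carry these ideas over to other semilinear problems, such as those with blow up.

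For $U_t=\a\Delta U+U^p$ the global solutions are well understood when $1+2/N<p<(N+2)/(N-2)_+$. All of them satisfy
\begin{equation}\label{local}
U(x,t)\le Ct^{-1/(p-1)}
\end{equation}
with a universal constant. This follows from Quittner's Liouville theorem \cite{Q1,Q2} and the method of Pol\'a\v cik, Quittner and Souplet \cite{PQS}. For rapidly decaying data the profile is a Gaussian or a smooth self-similar solution \cite{Kv,Kw}. For \eqref{problem}, the Fujita exponent was found by Garc\'ia-Meli\'an and Quir\'os \cite{GQ} and, for heavy tails, by Alfaro \cite{A}. Further criteria for blow up and global existence are in \cite{B,CFL}. To our knowledge, decay has been proved only under smallness conditions on the data.

\medskip

We show that the local equation gives the wrong prediction. Let
\begin{equation}\label{defM}
\M(t)=\sup\big\{\|J*u(\cdot,t)\|_\infty:\ u\mbox{ is a global solution of \eqref{problem}}\big\}.
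\end{equation}
Up to constants, $\M(t)$ is the largest mass that a global solution can have in a unit ball at time $t$. If $J$ has a finite second moment, $N\ge3$ and $p>1+2/N$, we prove that, as $t\to\infty$,
\begin{equation}\label{headline}
\M(t)\asymp\begin{cases}
t^{-\frac1{p-1}+\frac{N-2}2}&\mbox{if }p<\frac N{N-2},\\[2pt]
(\log t)^{-\frac{N-2}2}&\mbox{if }p=\frac N{N-2},\\[2pt]
1&\mbox{if }p>\frac N{N-2}.
\end{cases}
\end{equation}
So the analogue of \eqref{local} fails even for $J*u$, and the Serrin exponent takes the place of the Sobolev exponent. Each rate is attained by a single solution whose datum is continuous and compactly supported, and smooth if $J\in C_0^\infty$.

The cause is the lack of regularization. A solution can stay close to the value $1$ on a set that shrinks very slowly. Seen from far away, such a spike is a point source. For the kernels of \cite{TW} and $p<N/(N-2)_+$, we prove that the rescalings of our extremal solutions converge to a self-similar solution of
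$$
U_t-\a\Delta U=U^p+c_*\,t^{\frac N2-\frac p{p-1}}\,\delta_0,\qquad c_*>0 .
$$
We also prove that, up to the Serrin exponent, spikes are the only obstruction to the rate \eqref{local}.

The upper bounds do not use a limit equation, so they apply to much more general kernels. Let $G=\sum_{n\ge1}J^{*n}$ be the Green function and
$$
p_J=\inf\{r>1:\ G\in L^r(\R^N)\}\in[1,\infty].
$$
Without any moment or scaling condition, we show that $\M(t)\to0$ and entire solutions vanish if $p<p_J$, and that both statements are false if $p>p_J$. Positive steady states exist if and only if $G\in L^p$. One borderline case at $p=p_J$ is settled only for time averages, see Remark \ref{gap}.

\medskip

The proof combines two estimates. The first says that long time averages of a solution are small. It rests on a testing inequality of the kind known from the potential theory of $-\Delta w\ge w^p$, see \cite{BP,KV} and, on graphs, \cite{GHHS}. The second says that $u_t$ is small. Reducing a parabolic Liouville theorem to a stationary one through the energy is Quittner's strategy \cite{Q1,Q2}. His proofs use similarity variables, which are not available here. We localize the energy instead, as is done in \cite{GS} and, for the fully fractional heat equation, in \cite{GOX}. Our test functions are built from the semigroup of $L$, so that only the decay of its kernel on the diagonal matters. The use of two branches of $u-u^p=J*u$ to produce discontinuous steady states follows an idea from the bistable equation \cite{BCh,BFRW}. On the lattice $\mathbb Z^N$, where there are no sets of small measure, the threshold for steady states is different \cite{GN}.

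\medskip

\noindent{\bf Notation.} We put $\beta=1/(p-1)$ and $p'=p/(p-1)=1+\beta$. Solutions are nonnegative and of class $C^1$ in time with values in the bounded Borel functions, and $\|\cdot\|_\infty$ is the supremum norm. Thus the comparison principle holds, and \eqref{problem} is an ordinary differential equation at each $x$. A solution is global if it is defined for all large $t$, and entire if it is defined for all $t\in\R$. We write $u(t)=u(\cdot,t)$. For a nonnegative function or measure, $\|f\|_\ul=\sup_x\int_{B_1(x)}f$. The semigroup $S(t)=e^{tL}$ is the convolution with $e^{-t}\delta_0+W(t)$, where $W\ge0$ \cite{ChChR}. We set
$$
q_t=S(t)J,\qquad h(t)=\int q_t^2\,dx,\qquad F(t)=t^{p'}h(t),\qquad \psi=1-\hat J .
$$
Positive constants $c,C$ depend only on $J$ and $p$ unless we say otherwise, and $f\asymp g$ means $cg\le f\le Cg$.

\medskip

\noindent{\bf Conditions on $J$}
\begin{enumerate}
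\item[{\bf (J1)}] $J\ge0$ is even, $\int J=1$, and there is a bounded integrable function $J^*$ such that $J(x+y)\le J^*(x)$ for all $x$ and all $|y|\le1$.
\item[{\bf (J2)}] There is $d>0$ such that $h(t)\asymp(1+t)^{-d/2}$.
\end{enumerate}
Condition {\bf (J1)} is assumed everywhere, also in \eqref{headline}. Condition {\bf (J2)} is needed only for the rates. When it holds we put $\mu=p'-d/2$. Then $\mu<1$ means $p>1+2/d$, and $\mu\ge0$ means $(d-2)p\le d$. For $\mu\ge0$ we define
$$
m(t)=\begin{cases}(1+t)^{-\mu}&\mbox{if }\mu>0,\\ \big(\log(e+t)\big)^{-\beta}&\mbox{if }\mu=0,\end{cases}
\qquad \omega(t)=m(t)\int_0^{1+t}(1+r)^{-d/2}\,dr .
$$
Note that $\omega(t)\to0$, $\omega(t)\ge c(1+t)^{-\beta}$ and $\omega(t)\le C\omega(4t)$.

\medskip

\noindent{\bf Examples} Since $h(t)=(2\pi)^{-N}\int e^{-2t\psi}\hat J^2\,d\xi$, the decay of $h$ is decided by $\psi$ near $\xi=0$.
\begin{enumerate}
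\item[{\bf Ex. 1}] If $\int|x|^2J<\infty$, then $\psi\asymp|\xi|^2$, $d=N$ and $p_J=N/(N-2)_+$.
\item[{\bf Ex. 2}] If $J\asymp(1+|x|)^{-N-\alpha}$ with $0<\alpha<2$, then $\psi\asymp|\xi|^\alpha$, $d=2N/\alpha$ and $p_J=N/(N-\alpha)_+$.
\item[{\bf Ex. 3}] If $J=\prod_iJ_i(x_i)$ with $J_i\asymp(1+|x_i|)^{-1-\alpha_i}$ and $0<\alpha_i<2$, then $d=\sum_i2/\alpha_i$ and $p_J=d/(d-2)_+$.
\item[{\bf Ex. 4}] If $J\asymp(1+|x|)^{-N}(\log(e+|x|))^{-2}$, then $h$ decays faster than any power and $p_J=1$.
\end{enumerate}

\medskip

Section 2 contains the estimates for time averages. In Section 3 we bound the dissipation of energy and deduce that global solutions must lose height. The solutions with a spike are constructed in Section 4. The main theorems are stated and proved in Section 5.

\section{Supersolutions and first asymptotic estimates}

We begin with some facts on the linear problem. By {\bf (J1)}, $J\le|B_1|^{-1}J^**\one_{B_1}$. Also, $J*J$ is continuous and positive at the origin. Hence, for every nonnegative function or measure $f$,
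\begin{equation}\label{ul}
\|f\|_\ul\asymp\|J*f\|_\infty\asymp\|J*J*f\|_\infty .
\end{equation}
The functions $q_t$ and $Q_t=q_t*q_t$ are even probability densities, and $\hat Q_t=e^{-2t\psi}\hat J^2\ge0$. Thus $Q_t\le Q_t(0)=h(t)$, the function $h$ is nonincreasing, $q_a*q_b=Q_{(a+b)/2}$ and $S(r)Q_t=Q_{t+r/2}$. Applying \eqref{ul} to $e^{-t}\delta_0+W(t)$ we get
\begin{equation}\label{qsup}
\|q_t\|_\infty\le Ch(t/2).
\end{equation}
Moreover, $W(t)=\int_0^te^{-(t-r)}q_r\,dr$ and $G=\int_0^\infty q_t\,dt$. In particular, under {\bf (J2)},
\begin{equation}\label{Wp}
\|W(t)\|_\infty\le C(1+t)^{-d/2},\qquad\|W(t)\|_p\le C(1+t)^{-1+\mu/p'} .
\end{equation}

For $T>0$, let $\Su_T$ be the set of bounded functions $w\ge0$ such that
$$
T^{-1}w-Lw\ge w^p\quad\mbox{in }\R^N .
$$
These sets decrease with $T$. By Jensen's inequality they are invariant under convolution with probability measures. We write
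$$
R_T=(T^{-1}-L)^{-1}=\int_0^\infty e^{-r/T}S(r)\,dr,\qquad
\langle u\rangle_{t,T}=\frac1T\int_0^\infty e^{-r/T}u(t+r)\,dr .
$$

\begin{lema}\label{basic}
If $u$ is a global solution, then $u\le1$, $S(r)u(t)\le Cr^{-\beta}$ for $r>0$, and $\langle u\rangle_{t,T}\in\Su_T$. If $w\in\Su_T$, then $R_Tw^p\le w$, and $S(r)w\le Cr^{-\beta}$ for $0<r\le T$.
\end{lema}
\begin{proof}
Since $u_t\ge u^p-u$, a value larger than $1$ leads to blow up. The second bound is the classical one of Fujita and Weissler \cite{Fu,We}: the function $y(\tau)=S(r-\tau)u(t+\tau)(x)$ is finite on $[0,r]$ and satisfies $y'\ge y^p$. Next, averaging the equation gives
$$
(T^{-1}-L)\langle u\rangle_{t,T}=\langle u^p\rangle_{t,T}+T^{-1}u(t)\ge\langle u\rangle_{t,T}^p .
$$
Finally, $y(r)=e^{-r/T}S(r)w(x)$ satisfies $y'\le-e^{-r/T}S(r)w^p(x)\le-y^p$. Integrating these two inequalities gives the claims on $w$.
\end{proof}

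The next inequality limits the strength of a source whose potential lies below a supersolution.

\begin{lema}\label{picone}
Let $w\in\Su_T$, and let $f\ge0$ be bounded and integrable with $R_Tf\le w$. Then $\|R_Tf\|_p^p\le p'\|f\|_1$.
\end{lema}
\begin{proof}
We may assume that $w$ is not zero a.e. Iterating $(1+T^{-1})w\ge J*w$, and using that $J*J>0$ near the origin, we see that $w>0$ everywhere. Let $v=R_Tf$ and $z=v^pw^{1-p}$. Then $0\le z\le v$, so $z\in L^1$. The function $(v,w)\mapsto v^pw^{1-p}$ is convex and homogeneous of degree one. Therefore,
$$
(T^{-1}-L)z\le p\Big(\frac vw\Big)^{p-1}f-(p-1)\Big(\frac vw\Big)^p(T^{-1}-L)w\le pf-(p-1)v^p .
$$
The integral of the left hand side is $T^{-1}\int z\ge0$.
\end{proof}

To use this lemma we need lower bounds for $R_Tf$, and these require a substitute for the ball of radius $\sqrt T$. Given $A\ge1$, we call $T\ge1$ \emph{regular} if
$$
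F(t)\le A\,F(T)\quad\mbox{for }0\le t\le T .
$$
In that case $h(aT)\le Aa^{-p'}h(T)$ for $0<a\le1$. The number $A$ will be fixed in terms of $J$ and $p$, and constants may depend on it. If {\bf (J2)} holds and $\mu\ge0$, we fix $A$ so that every $T\ge1$ is regular.

\begin{lema}\label{balls}
For each regular $T$ there is a closed set $\Omega_T\subset\R^N$ with the following properties.
\begin{enumerate}
\item[(i)] $Q_t\ge h(T)/2$ in $\Omega_T$ for $T/2\le t\le T$.
\item[(ii)] $\int_{\Omega_T^c}(q_r+Q_r)\,dx\le C(1+r)/T$ for $r\ge0$.
\item[(iii)] If $T_1,\dots,T_n$ are regular, $T_{i+1}\ge2T_i$ and $T'\ge T_n$, then for $f\ge0$
$$
\|R_{T'}f\|_p^p\ge c\sum_{i=1}^nF(T_i)^{p-1}\Big(\int_{\Omega_{T_i}}f\Big)^p .
$$
\end{enumerate}
\end{lema}
\begin{proof}
The function
$$
\gamma_t(x)=h(t)-Q_t(x)=(2\pi)^{-N}\int(1-\cos x\cdot\xi)\,e^{-2t\psi}\hat J^2\,d\xi
$$
is nonnegative and nonincreasing in $t$. Let $\Omega_T=\{\gamma_{T/2}\le h(T)/2\}$. Then (i) is clear. If $\nu$ is $q_r$ or $Q_r$, we have $1-\hat\nu\le2(1+r)\psi$. Thus,
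$$
\int\nu\,\gamma_{T/2}\,dx\le C(1+r)\int\psi e^{-T\psi}\hat J^2\,d\xi\le C\,\frac{1+r}T\,h(T/4)\le C\,\frac{1+r}T\,h(T),
$$
and (ii) follows from Chebyshev's inequality.

For (iii), let $f_i=\int_{T_i/2}^{T_i}S(r)f\,dr$. Then $R_{T'}f\ge e^{-1}\sum f_i$, so that $\|R_{T'}f\|_p^p\ge c\sum\|f_i\|_p^p$. By (i) and H\"older's inequality,
$$
\frac{T_ih(T_i)}4\int_{\Omega_{T_i}}f\le\int_{T_i/2}^{T_i}\int fQ_{(T_i+r)/2}\,dx\,dr=\int f_iQ_{T_i/2}\le C\|f_i\|_p\,h(T_i)^{1/p}.
$$
Since $T^ph(T)^{p-1}=F(T)^{p-1}$, this proves (iii).
\end{proof}

\begin{teo}\label{super}
If $G\notin L^p$, then $\sup_{w\in\Su_T}\|w\|_\ul\to0$ as $T\to\infty$. If {\bf (J2)} holds and $\mu\ge0$, this supremum is at most $C\omega(T)$ for large $T$.
\end{teo}
\begin{proof}
Let $w\in\Su_T$ and $v=R_T\one_{B_1}$. The function $\tilde w=|B_2|^{-1}\one_{B_2}*w$ belongs to $\Su_T$, and $\tilde w\ge\lambda v$ in $B_1$ if
$$
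\lambda=\frac1{|B_2|\,\|v\|_\infty}\int_{B_1}w .
$$
Outside $B_1$ we have $(1+T^{-1})(\lambda v-\tilde w)\le J*(\lambda v-\tilde w)$. Hence the supremum of $\lambda v-\tilde w$ cannot be positive. Lemma \ref{picone} gives $\lambda^p\|v\|_p^p\le C\lambda$. By translation invariance,
\begin{equation}\label{cap}
\|w\|_\ul\le C\,\|v\|_\infty\|v\|_p^{-p'} .
\end{equation}

We have $v\le1+J*v$, so $\|v\|_\infty\le1+C\|v\|_p$. Since $J\le CJ^**\one_{B_1}$, we also have $\|v\|_p\ge c\|R_TJ\|_p$, and $R_TJ$ increases to $G$ as $T\to\infty$. As $p'>1$, the first claim follows.

In the second case, \eqref{qsup} gives $\|v\|_\infty\le1+C\|R_TJ\|_\infty\le C\int_0^{1+T}(1+r)^{-d/2}dr$. By Lemma \ref{balls}(ii), $\int_{\Omega_{2^i}}J\ge1/2$ for $i\ge i_0$. So (iii) gives, for large $T$,
$$
\|R_TJ\|_p^p\ge c\sum_{i_0\le i\le\log_2T}2^{i\mu(p-1)}\ge c\,m(T)^{1-p}.
$$
We insert these two bounds in \eqref{cap}.
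\end{proof}

\section{The dissipation of energy}

Here we pass from time averages to pointwise estimates in time. Throughout the section we assume that
\begin{equation}\label{sub}
\limsup_{t\to\infty}F(t)>0 .
\end{equation}
Then we can fix $A$ so that the set $\K$ of regular numbers is unbounded and contains $1$. This is clear if $F$ is bounded. If it is not, we use the points $T$ where $F(T)=\max_{[0,T]}F$.

The natural time scale of a solution of height $M$ is $s=M^{1-p}$. We call $s\ge1$ \emph{admissible} if $Ks$ is regular for every $K\in\K$. So $s=1$ is always admissible. Under {\bf (J2)} with $\mu\ge0$, every $s\ge1$ is admissible.

\begin{lema}\label{nolump}
Given $a,\delta>0$ there is $K(a,\delta)\ge1$ such that $q_{as}*w\le\delta s^{-\beta}$ whenever $s$ is admissible, $K\ge K(a,\delta)$ and $w\in\Su_{Ks}$.
\end{lema}
\begin{proof}
In this proof constants may depend on $a$ and $\delta$. Assume that $K\ge a$ and, after a translation, that $q_{as}*w(0)>\delta s^{-\beta}$. Let $q=q_{as/2}$ and $\tilde w=S(as/2)w\in\Su_{Ks}$. Then $\tilde w\le Cs^{-\beta}$ and $\int q\tilde w>\delta s^{-\beta}$. So the set $E=\{\tilde w\ge\delta s^{-\beta}/2\}$ satisfies $\int_Eq\ge c$. Let
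$$
f=(\delta s^{-\beta}/2)^p\,\one_E\,q/\|q\|_\infty .
$$
Since $f\le\tilde w^p$, we have $R_{Ks}f\le\tilde w$. Since $s$ is regular, $\|q\|_\infty\le Ch(s)$, and therefore $\int f\ge c/F(s)$.

By Lemma \ref{balls}(ii) there is $C_1$ such that $\int_{\Omega_{K's}}f\ge\frac12\int f$ for $K'\in\K$, $K'\ge C_1$. Also $F(K's)\ge F(s)/A$. Suppose that $[C_1,K]$ contains $n$ elements of $\K$, each at least twice the previous one. Lemmas \ref{balls}(iii) and \ref{picone} give
$$
c\,n\,F(s)^{p-1}\Big(\int f\Big)^p\le p'\int f .
$$
Hence $n\le C$. As $\K$ is unbounded, this bounds $K$.
\end{proof}

For a solution defined on $[-T/2,T/2]$ we set
$$
\A(T)=\sup_x\int_{-T/2}^{T/2}\big(q_{T-t}*u^{p+1}(t)\big)(x)\,dt .
$$

\begin{lema}\label{energy}
If $T$ is regular, then for every $x_0\in\R^N$
$$
\int_{-T/8}^{T/8}\int_{x_0+\Omega_T}u_t^2\,dx\,dt\le\frac C{F(T)}\big(T^\beta\A(T)+T^{-\beta}\big).
$$
\end{lema}
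\begin{proof}
We may take $x_0=0$. Let
$$
\Gamma(f,g)(x)=\frac12\int J(x-y)\big(f(y)-f(x)\big)\big(g(y)-g(x)\big)\,dy,\qquad\Gamma(f)=\Gamma(f,f).
$$
Take $\kappa\in C_0^\infty(-\frac14,\frac14)$ with $0\le\kappa\le1$ and $\kappa=1$ in $[-\frac18,\frac18]$. Define
$$
g=q_{T/2}/h(T),\qquad\phi(t)=\kappa(t/T)\,q_{T-t}*g,\qquad\Psi=T^{-1}g^2+\Gamma(g)+T(Lg)^2 .
$$
By Lemma \ref{balls}(i), $\phi\ge1/2$ in $\Omega_T\times[-T/8,T/8]$. By Jensen's inequality,
\begin{equation}\label{jensen}
T^{-1}\phi^2+\Gamma(\phi)+T\phi_t^2\le C\,q_{T-t}*\Psi .
\end{equation}
By Plancherel's identity,
\begin{equation}\label{Psi}
\int\Psi=\frac{(2\pi)^{-N}}{h(T)^2}\int(T^{-1}+\psi+T\psi^2)e^{-T\psi}\hat J^2\,d\xi\le\frac{Ch(T/4)}{Th(T)^2}\le\frac{CT^\beta}{F(T)} .
\end{equation}

Consider the localized energy
$$
\mathcal E(t)=\frac14\iint J(x-y)\big(u(x)-u(y)\big)^2\phi(x)\phi(y)\,dx\,dy-\frac1{p+1}\int u^{p+1}\phi^2 .
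$$
It is of class $C^1$, since $u,u_t$ are bounded and $\phi,\phi_t\in L^2$. By the symmetry of $J$,
\begin{align*}
\mathcal E'={}&-\int u_t^2\phi^2-2\int u_t\phi\,\Gamma(u,\phi)-\frac2{p+1}\int u^{p+1}\phi\phi_t\\
&+\frac12\iint J(x-y)\big(u(x)-u(y)\big)^2\phi_t(x)\phi(y)\,dx\,dy .
\end{align*}
We have $\Gamma(u,\phi)^2\le\Gamma(u)\Gamma(\phi)$ and $2|\phi_t(x)\phi(y)|\le T\phi_t(x)^2+T^{-1}\phi(y)^2$. We integrate in time and use \eqref{jensen} to get
\begin{equation}\label{diss}
\iint u_t^2\phi^2\le C\,\|\Psi\|_1\,\sup_x\int_{-T/4}^{T/4}q_{T-t}*\big(\Gamma(u)+u^{p+1}\big)\,dt .
\end{equation}

It remains to remove $\Gamma(u)$. Since $L(u^2)=2uLu+2\Gamma(u)$,
$$
\frac d{dt}\big(q_{T-t}*u^2\big)=2\,q_{T-t}*\big(u^{p+1}-\Gamma(u)\big).
$$
We multiply by $\kappa(t/(2T))$, integrate, and use that $T^{-1}u^2\le u^{p+1}+T^{-1-2\beta}$. It follows that the supremum in \eqref{diss} is at most $C(\A(T)+T^{-2\beta})$. Now \eqref{Psi} gives the result.
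\end{proof}

We come to the central estimate. It says that $J*u$ falls far below the height of $u$ after a fixed multiple of the natural time.

\begin{teo}\label{key}
For every $\eta\in(0,1)$ there is $K_\eta$ with the following property. If $s$ is admissible and $u$ is a solution on $[-K_\eta s,\infty)$ with $u\le M:=s^{-\beta}$, then $J*u(0)\le\eta M$.
\end{teo}
\begin{proof}
Let $u\le M$ be a solution on $[-K_3s,\infty)$, where $K_3\in\K$ will be chosen last. For $K\in\K$ with $K\le K_3$, let
$$
D(K)=\frac{s\,h(s)}{M^2}\,\sup_{x_0}\int_{-Ks/8}^{Ks/8}\int_{x_0+\Omega_{Ks}}u_t^2\,dx\,dt .
$$
All the choices below are independent of $s$ and $u$.

\medskip
\noindent{\tt Step 1}: $D$ is bounded. Let $T=Ks$. Since $sh(s)/M^2=F(s)/M$, Lemma \ref{energy} reads
\begin{equation}\label{DK}
D(K)\le C\,\frac{F(s)}{F(T)}\Big(\frac{T^\beta}M\A(T)+K^{-\beta}\Big),\qquad\mbox{and}\qquad\frac{F(s)}{F(T)}\le A .
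\end{equation}
The time derivative of $q_{T-t}*u$ is $q_{T-t}*u^p$. So, by Lemma \ref{basic},
\begin{equation}\label{flux}
\int_{-T/2}^{T/2}q_{T-t}*u^p(t)\,dt\le q_{T/2}*u(T/2)\le CT^{-\beta}.
\end{equation}
Hence $\A(T)\le CMT^{-\beta}$ and $D(K)\le C$.

\medskip
\noindent{\tt Step 2}: $J*u$ is small where little energy is dissipated. Let $\delta\in(0,1)$ and $K_0=K(\delta,\delta/2)$. For $K\in\K$ with $16K_0\le K\le K_3$, put $H_K=\one_{\Omega_{Ks}}\int_{-Ks/8}^{Ks/8}u_t^2\,dt$. We claim that, for $|t|\le Ks/16$,
\begin{equation}\label{event}
J*u(t)\le2\delta M+\big(K_0s\,q_{\delta s}*H_K\big)^{1/2}+M\,q_{\delta s}*\one_{\Omega_{Ks}^c}.
\end{equation}
Let $t'=t-\delta s$. By the variation of constants formula and $sM^p=M$,
$$
J*u(t)\le q_{\delta s}*u(t')+\delta M .
$$
The interval $I=[t',t'+K_0s]$ lies in $[-Ks/8,Ks/8]$. The minimum of $u(x,\cdot)$ over $I$ is at most $2\langle u\rangle_{t',K_0s}(x)$. Its oscillation over $I$ is at most $(K_0sH_K(x))^{1/2}$ if $x\in\Omega_{Ks}$, and at most $M$ in any case. By Lemma \ref{nolump}, $q_{\delta s}*\langle u\rangle_{t',K_0s}\le\delta M/2$. Now \eqref{event} follows from Jensen's inequality.

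\medskip
\noindent{\tt Step 3}: $D$ is small at an intermediate scale. Fix $\delta$ with $(8\delta)^{p-1}<1/2$. We show that
\begin{equation}\label{small}
D(K_1)\le C(\delta+K_1^{-\beta})
\end{equation}
if $K_1\in\K$ is large depending on $\delta$, and $K_3$ is large depending on $\delta$ and $K_1$.

Let $T=K_1s$ and $K_1\le K_2\le K_3/16$. Let $X$ be the set of points $x$ such that $J*u(x,t)>4\delta M$ for some $|t|\le K_2s$. At such a point, one of the last two terms in \eqref{event}, with $K=K_3$, exceeds $\delta M$. Therefore,
$$
\one_X\le q_{\delta s}*f+\delta^{-1}q_{\delta s}*\one_{\Omega_{K_3s}^c},\qquad\mbox{where }f=\frac{K_0s\,H_{K_3}}{(\delta M)^2}.
$$
By Step 1, $\int f\le C_\delta/h(s)$.

If $x\notin X$, $|t|\le K_2s$ and $u(x,t)=8\delta M$, then $u_t(x,t)\le-4\delta M+(8\delta M)^p<0$. So, if $x\notin X$ and $u(x,t)>8\delta M$ for some $|t|\le T/2$, then $u(x,\cdot)>8\delta M$ in $[-K_2s,-K_2s/2]$. In that case $w_2:=\langle u\rangle_{-K_2s,K_2s}$ satisfies $w_2(x)\ge\delta M$. We conclude that, in $\R^N\times[-T/2,T/2]$,
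$$
u^{p+1}\le8\delta Mu^p+\delta^{-p}Mw_2^p+M^pu\,(q_{\delta s}*f)+\delta^{-1}M^{p+1}q_{\delta s}*\one_{\Omega_{K_3s}^c}.
$$
We multiply by $q_{T-t}$, integrate over this set and call $I_1,\dots,I_4$ the four resulting terms.

By \eqref{flux}, $I_1\le C\delta MT^{-\beta}$. For $I_3$ we use that $q_{T-t}\le Ch(T)$ and that $\int_{-T/2}^{T/2}u\,dt\le eTw_1$, where $w_1=\langle u\rangle_{-T/2,T}\in\Su_{K_1s}$. By Lemma \ref{nolump}, if $K_1$ is large,
$$
I_3\le C_\delta M^p\,\frac{Th(T)}{h(s)}\,\|q_{\delta s}*w_1\|_\infty
=C_\delta T^{-\beta}\frac{F(T)}{F(s)}\,\|q_{\delta s}*w_1\|_\infty\le\delta MT^{-\beta}\frac{F(T)}{F(s)} .
$$
With $K_1$ fixed, we use $R_{K_2s}w_2^p\le w_2$ and Lemma \ref{nolump} with $a=K_1/2$. If $K_2$ is large,
$$
I_2\le e\,\delta^{-p}M\,\|q_{T/2}*w_2\|_\infty\le\delta MT^{-\beta}.
$$
Finally, by Lemma \ref{balls}(ii), if $K_3$ is large,
$$
I_4\le C\delta^{-1}M^{p+1}T\,\frac{K_1}{K_3}=C\delta^{-1}MT^{-\beta}\,\frac{K_1^{2+\beta}}{K_3}\le\delta MT^{-\beta}.
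$$
The same estimates hold for every translate of $u$, so their sum bounds $\A(T)$. Now \eqref{DK} gives \eqref{small}.

\medskip
\noindent{\tt Step 4}: Conclusion. We apply \eqref{event} at $(x,t)=(0,0)$, with $\eta/4$ in place of $\delta$ and with $K=K_1$. Since $\|q_{\eta s/4}\|_\infty\le C_\eta h(s)$, we get
$$
J*u(0,0)\le M\big(\eta/2+C_\eta D(K_1)^{1/2}+C/K_1\big).
$$
By \eqref{small}, this is at most $\eta M$ if we take $\delta$ small in Step 3, then $K_1$ large, and then $K_\eta=K_3$ large. Translation invariance ends the proof.
\end{proof}

\section{Barriers and solutions with a spike}

This section is devoted to the solutions that show the sharpness of our estimates. Fix $\theta\in(p^{-\beta},1)$ and put
$$
\sigma=p\theta^{p-1}-1>0,\qquad b=1-\theta^{(p-1)/2},\qquad\ep_0=(\theta-\theta^p)/2 .
$$
For a continuous function $v:[0,\infty)\to[0,\ep_0]$, consider the equation
\begin{equation}\label{ode}
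y'=y^p-y+v(t).
\end{equation}
Here $y'<0$ at $y=\theta$, and $y'\ge0$ at $y=1$.

\begin{lema}\label{odelemma}
Equation \eqref{ode} has exactly one solution $y^*$ that stays in $[\theta,1]$ for all $t\ge0$. It depends smoothly on $v\in C_b[0,\infty)$, and
\begin{equation}\label{stab}
|y_1^*(t)-y_2^*(t)|\le\int_t^\infty e^{-\sigma(r-t)}|v_1(r)-v_2(r)|\,dr .
\end{equation}
\end{lema}
\begin{proof}
The interval $[\theta,1]$ is invariant backwards in time. So $y^*$ is obtained as a limit of the solutions with $y(n)=1$. The difference $z$ of two solutions with values in $[\theta,1]$ is bounded and solves $z'=c(t)z+v_1-v_2$ with $c\ge\sigma$. This gives \eqref{stab} and uniqueness. For the same reason, the derivative at $y^*$ of the smooth map $y\mapsto y'-y^p+y$, from $C_b^1$ to $C_b$, is invertible. Smoothness follows from the inverse function theorem and \eqref{stab}.
\end{proof}

Let $\zeta\in C_0^\infty(B_1)$ with $0\le\zeta\le1$, and write $\zeta=1-e^{-\tau}$ with $0\le\tau\le\infty$. We will keep $u(x,\cdot)$ large during a time comparable to $\tau(x)$. Where $\zeta(x)>0$ we define
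$$
t_x=\frac{\tau(x)+\log(1/\theta)}\sigma,\qquad\chi(x,t)=\min\{1,e^{-b(t-t_x)}\}.
$$
Where $\zeta(x)=0$ we put $t_x=0$ and $\chi=0$.

\begin{prop}\label{spike}
Assume that there is a bounded function $Z\ge0$ such that
$$
Z_t-LZ\ge b^{-p}Z^p+J*\chi,\qquad V:=J*(\chi+Z)\le\ep_0\qquad\mbox{in }\R^N\times[0,\infty).
$$
Then \eqref{problem} has a global solution such that $u_0=\zeta\,y^*(\cdot,0)$ and
\begin{equation}\label{twosided}
y^*(x,t)-e^{(p-1)t-\tau(x)}\le u(x,t)\le\chi(x,t)+Z(x,t),
\end{equation}
where $y^*(x,\cdot)$ is given by Lemma \ref{odelemma} with $v=J*u(x,\cdot)$. The datum $u_0$ is continuous, and it is smooth if $J\in C_0^\infty$.
\end{prop}
\begin{proof}
Let $\mathcal C$ be the set of continuous functions $v(x,t)$ with $0\le v\le V$, with the topology of locally uniform convergence. Given $v\in\mathcal C$, we solve \eqref{ode} at each $x$. Let $y^*(x,\cdot)$ be the solution of Lemma \ref{odelemma}, and let $u(x,\cdot)$ be the solution with $u(x,0)=\zeta(x)y^*(x,0)$. Then $0\le u\le y^*\le1$.

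The function $z=y^*-u$ satisfies $\theta e^{-\tau}\le z(0)\le e^{-\tau}$ and $z'\le(p-1)z$. This is the lower bound in \eqref{twosided}. If $u(x,t)>\theta$, then $u(x,\cdot)>\theta$ and $z'\ge\sigma z$ in $[0,t]$. Thus $\theta e^{\sigma t-\tau}\le z(t)<1$, that is, $t<t_x$.

So, for $t\ge t_x$, $u$ solves $y'=\min\{y,\theta\}^p-y+v$. Let us check that $\chi+Z$ is a supersolution of this equation. For $t>t_x$,
$$
(\chi+Z)_t\ge(1-b)\chi+b^{-p}Z^p-(\chi+Z)+V .
$$
Put $y=\min\{\chi+Z,\theta\}$. If $\chi\ge(1-b)y$, then $y^p\le(1-b)^2y\le(1-b)\chi$. Otherwise $Z\ge by$ and $y^p\le b^{-p}Z^p$. This proves the claim, and hence the upper bound in \eqref{twosided} for $t\ge t_x$. For $t<t_x$ that bound holds because $\chi=1$.

Therefore $v\mapsto J*u$ maps $\mathcal C$ into itself. Its image is equicontinuous, since $0\le u\le1$, $|u_t|\le2$ and translations are continuous in $L^1$. The map is continuous by \eqref{stab} and dominated convergence. The Schauder--Tychonoff theorem gives a fixed point, and the corresponding $u$ solves \eqref{problem}. Finally, $x\mapsto J*u(x,\cdot)$ is continuous with values in $C_b[0,\infty)$, and smooth if $J\in C_0^\infty$. So the regularity of $u_0$ follows from Lemma \ref{odelemma}.
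\end{proof}

We need a barrier $Z$ for a source of strength $m(t)$.

\begin{lema}\label{barrier}
Assume {\bf (J2)} and $0\le\mu<1$. For small $\ep>0$, the problem
$$
Z_t-LZ=b^{-p}Z^p+\ep\,m(t)J^*,\qquad Z(0)=0,
$$
has a global solution with $0\le Z\le C\ep$ and $\|Z(t)\|_p\le C\ep\,m(t)^{1/p}$.
\end{lema}
\begin{proof}
Since $\mu<1$, we have $\int_0^tm\le C(1+t)m(t)$. We first show that $g_T=\int_0^{2T+1}W(t)\,dt$ satisfies
\begin{equation}\label{gT}
\|g_T\|_p\le C\,m(T)^{-1/p'} .
\end{equation}
If $\mu>0$, this follows from \eqref{Wp}. If $\mu=0$, then $d/2=p'$, and $g_T\le\int_0^rW\,dt+Cr^{-\beta}$ for every $r>0$. Chebyshev's inequality gives $|\{g_T>\lambda\}|\le C\lambda^{-p}$ for all $\lambda>0$. Also $g_T\le C$ and $\int g_T\le2T+1$. Splitting at the level $(1+T)^{-\beta}$ we find $\int g_T^p\le C\log(e+T)$, which is \eqref{gT}.

For $f\ge0$ continuous in time, let $f_T(x)=\sup_{T\le t\le2T+1}f(x,t)$ and
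$$
[f]_r=\sup f+\sup_{T\ge0}m(T)^{-1/r}\|f_T\|_r,\qquad\mathcal Tf(t)=\int_0^tS(t-t')f(t')\,dt' .
$$
We claim that $[\mathcal Tf]_p\le C[f]_1$. Let $[f]_1=1$. By \eqref{Wp},
$$
\mathcal Tf(t)\le1+C\int_0^t(1+t-r)^{-d/2}m(r)\,dr\le1+C\omega(t)\le C .
$$
For $T\le t\le2T+1$ we split the integral at $T/2$. With $\bar f=\max\{f_{T/2},f_T\}$,
$$
\mathcal Tf(t)\le\bar f+g_T*\bar f+S(t-T)\varphi,\qquad\varphi=\int_0^{T/2}S(T-r)f(r)\,dr .
$$
As $\bar f\le1$ and $\|\bar f\|_1\le Cm(T)$, \eqref{gT} shows that the first two terms have $L^p$ norm at most $Cm(T)^{1/p}$. Moreover, by \eqref{Wp},
$$
\|\varphi\|_p\le CTe^{-T/2}+C(1+T)^{\mu/p'}m(T)\le C\,m(T)^{1/p}.
$$
Stein's maximal theorem for symmetric Markov semigroups \cite[Chapter III]{St} states that $\|\sup_{t>0}S(t)\varphi\|_p\le C\|\varphi\|_p$ for $1<p<\infty$. The claim follows.

Now $[Z^p]_1\le[Z]_p^p$ and $[mJ^*]_1\le C$. So, if $\ep$ is small, the increasing sequence $Z_0=0$, $Z_{n+1}=\mathcal T(b^{-p}Z_n^p+\ep mJ^*)$ satisfies $[Z_n]_p\le C\ep$. Its limit is the required solution.
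\end{proof}

We can now define the extremal solutions when {\bf (J2)} holds and $0\le\mu<1$. Fix $\tau_1\ge0$, smooth in $\R^N\setminus\{0\}$ and with compact support in $B_1$, such that near the origin
$$
\tau_1(x)=|x|^{-N/\mu}\quad\mbox{if }\mu>0,\qquad\tau_1(x)=\exp\big(|x|^{-N/\beta}\big)\quad\mbox{if }\mu=0 .
$$
For $0<\rho<1$ let $\tau(x)=\tau_1(x/\rho)$. Then $\zeta=1-e^{-\tau}\in C_0^\infty(B_\rho)$ and $|\{\tau>t\}|\asymp\rho^Nm(t)$. Thus,
$$
\int\chi(x,t)\,dx\le|\{t_x>t/2\}|+e^{-bt/2}|B_\rho|\le C\rho^Nm(t),
$$
so that $J*\chi\le C\rho^Nm(t)J^*$. For small $\rho$, Lemma \ref{barrier} with $\ep=C\rho^N$ and Proposition \ref{spike} produce a global solution, which we call $u_\rho$. By \eqref{twosided},
\begin{equation}\label{outer}
\|u_\rho(t)\|_{L^p(B_\rho^c)}\le C\rho^Nm(t)^{1/p}.
\end{equation}

\section{Main results}

We treat first general kernels, then the sharp rates, and last the asymptotic profile. Recall from \eqref{ul} that $\|J*u\|_\infty\asymp\|u\|_\ul$.

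\begin{teo}\label{main1}
Assume {\bf (J1)} and let $p>1$.
\begin{enumerate}
\item[(i)] Let $G\in L^p$, as is the case if $p>p_J$. Then \eqref{problem} has a positive steady state. It also has a global solution that stays above $\theta$ on a fixed ball, and whose datum is continuous and compactly supported (smooth if $J\in C_0^\infty$). In particular $\M(t)\ge c$.
\item[(ii)] Let $G\notin L^p$. Then $\|\frac1T\int_0^Tu\,dt\|_\ul\to0$ as $T\to\infty$, uniformly over all global solutions of \eqref{problem}. In particular, every steady state vanishes a.e.
\item[(iii)] Let $\limsup_{t\to\infty}t^{p/(p-1)}h(t)>0$, as is the case if $p<p_J$. Then $\M(t)\to0$, and every entire solution vanishes a.e.
\end{enumerate}
\end{teo}
\begin{proof}
(i) If $G\in L^r$, then $G=J+J*G$ is bounded. So $G\in L^p$ for all $p>p_J$. When $G\in L^p$, the operator $\mathcal Gf=f+G*f$ is bounded from $L^1\cap L^\infty$ to $L^p\cap L^\infty$, and $-L\mathcal Gf=f$. For small $\rho$, monotone iteration gives a solution of
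$$
Z=\mathcal G\big(b^{-p}Z^p+J*\one_{B_\rho}\big)
$$
with $0\le Z\le C\rho^N$. We apply Proposition \ref{spike} with $\zeta\in C_0^\infty(B_\rho)$ equal to $1$ in $B_{\rho/2}$. In that ball $\tau=\infty$, so $u\ge\theta$ for all times.

For the steady state, take $v(x)$ continuous with $0\le v\le J*(\one_{B_\rho}+Z)$. Let $u(x)$ be the root of $y-y^p=v(x)$ in $[\theta,1]$ if $x\in B_\rho$, and the smallest root otherwise. Since $Z-Z^p\ge v$, we have $u\le\one_{B_\rho}+Z$. As in Proposition \ref{spike}, the map $v\mapsto J*u$ has a fixed point. This is a nontrivial steady state, and it is positive because $u\ge J*u$.

(ii) The average is at most $e\langle u\rangle_{0,T}$, so Lemma \ref{basic} and Theorem \ref{super} apply.

(iii) If $F$ is bounded, \eqref{qsup} gives $\|q_t\|_r\le C(1+t)^{-p'/r'}$. Then $G\in L^r$ for all $r>p$, that is, $p_J\le p$. So $p<p_J$ implies \eqref{sub}. Since global solutions are at most $1$, Theorem \ref{key} with $s=1$ shows that $\M(t)\le\eta$ for $t\ge K_\eta$. An entire solution satisfies $J*u\le\M(t)$ for every $t$, and therefore $J*u=0$.
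\end{proof}

\begin{rem}\label{gap}
If $G\notin L^p$ and $t^{p'}h(t)\to0$, which forces $p=p_J$, we have proved decay only for the time averages. We do not know whether (iii) extends to this case. It does not occur under {\bf (J2)}.
\end{rem}

We turn to the rates. The next theorem contains \eqref{headline}.

\begin{teo}\label{main2}
Assume {\bf (J1)}, {\bf (J2)} and $p>1+2/d$. Then, for $t\ge2$,
$$
\M(t)\asymp\begin{cases}
t^{-\frac1{p-1}}&\mbox{if }d<2,\\[2pt]
t^{-\frac1{p-1}}\log t&\mbox{if }d=2,\\[2pt]
t^{-\frac1{p-1}+\frac{d-2}2}&\mbox{if }d>2\mbox{ and }p<\frac d{d-2},\\[2pt]
(\log t)^{-\frac{d-2}2}&\mbox{if }d>2\mbox{ and }p=\frac d{d-2},\\[2pt]
1&\mbox{if }d>2\mbox{ and }p>\frac d{d-2}.
\end{cases}
$$
In each case there is one global solution with $\|u(t)\|_\ul\asymp\M(t)$ for all $t\ge2$. Its datum is continuous and compactly supported, and smooth if $J\in C_0^\infty$.
\end{teo}
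\begin{proof}
In the last case $\mu<0$. Then $G=\int_0^\infty W\,dt\in L^p$ by \eqref{Wp}, and Theorem \ref{main1}(i) applies. In the other cases $0\le\mu<1$, and the stated rate is comparable to $\omega(t)$.

\medskip
\noindent{\tt Lower bound}. Let $u=u_\rho$ for a fixed small $\rho$, and let $E_t=\{\tau\ge(p-1)t+\log(2/\theta)\}$. Then $E_t\subset B_1$ and $|E_t|\ge c\,m(t)$. By \eqref{twosided}, $u\ge\theta/2$ in $E_t\times[0,t]$. Hence
$$
u(t)\ge(\theta/2)^p\,\nu_t*\one_{E_t},\qquad\mbox{where }\nu_t=\int_0^t\big(e^{-r}\delta_0+W(r)\big)\,dr .
$$
The integral of $\nu_t*\one_{E_t}$ over $B_2(x)$ is at least $|E_t|\,\nu_t(B_1(x))$. So, by \eqref{ul},
$$
\|u(t)\|_\ul\ge c\,m(t)\,(J*J*\nu_t)(0)=c\,m(t)\int_0^th(r/2)\,dr\ge c\,\omega(t).
$$

\medskip
\noindent{\tt Upper bound}. The function $\M$ is nonincreasing, and it tends to zero by Theorem \ref{main1}. We will show that, for every $\eta\in(0,1)$ and all large $t$,
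\begin{equation}\label{rec}
\M(4t)\le4\eta\,\M(t)+C_\eta\,\omega(t).
\end{equation}
Since $\omega(t)\le C\omega(4t)$, iterating \eqref{rec} with a small $\eta$ gives $\M\le C\omega$.

Let $M=4\M(t)>0$, with $t$ so large that $M\le\theta_0:=2^{-\beta}$. Put $s=M^{1-p}$ and $K=K_\eta$. If $Ks>t$, then $M\le(K/t)^\beta\le C_\eta\omega(t)$ and \eqref{rec} holds. So we assume that $t_1:=4t-Ks\ge3t$.

Let $u$ be a global solution. After time $t$ we have $J*u\le M/4$, and so
\begin{equation}\label{down}
u_t\le M/4-u/2<0\quad\mbox{wherever }M\le u\le\theta_0 .
\end{equation}
Let $E=\{u(t_1)>M\}$ and $a(x)=\one_E(x)\sup_{r\ge t_1}u(x,r)$. By \eqref{down}, $u\le M$ outside $E$ from time $t_1$ on. Also by \eqref{down}, if $t\le r\le r'$ and $u(x,r')>M$, then
$$
u(x,r)\ge\min\{\theta_0,u(x,r')\}\ge\theta_0\,u(x,r').
$$
Therefore $u(r)\ge\theta_0a$ for $t\le r\le3t$. In other words, the spikes have been present for a long time. The variation of constants formula then gives $u(r)\ge\theta_0^p\int_0^tS(r')a^p\,dr'$ for $2t\le r\le3t$. Thus,
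\begin{equation}\label{thin}
a+\int_0^tS(r)a^p\,dr\le C\langle u\rangle_{2t,t},
\end{equation}
and $\|J*\langle u\rangle_{2t,t}\|_\infty\le C\omega(t)$ by Theorem \ref{super}.

Now we remove the spikes. Let $\tilde u$ be the solution with $\tilde u(t_1)=u(t_1)\one_{E^c}$. Since $\tilde u\le u$, it is global and satisfies \eqref{down}, so $\tilde u\le M$. By Theorem \ref{key}, $J*\tilde u(4t)\le\eta M$. The difference $z=u-\tilde u\ge0$ satisfies
$$
z_t-Lz\le pM^{p-1}z+a^p,\qquad z(t_1)\le a .
$$
Hence $z(4t)\le e^{pK}\big(S(Ks)a+\int_0^{Ks}S(r)a^p\,dr\big)$. By \eqref{thin}, $J*z(4t)\le C_\eta\omega(t)$. This proves \eqref{rec}.
\end{proof}

The rate \eqref{local} of the local equation can fail only through a spike of height one.

\begin{teo}\label{main3}
Assume {\bf (J1)}, {\bf (J2)} and $(d-2)p\le d$. Every global solution satisfies either
$$
\lim_{t\to\infty}\|u(t)\|_\infty=1\qquad\mbox{or}\qquad\limsup_{t\to\infty}t^{\frac1{p-1}}\|u(t)\|_\infty\le C,
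$$
with $C$ independent of $u$. In the first case, the solution with datum $\lambda u_0$ blows up for every $\lambda>1$.
\end{teo}
\begin{proof}
Suppose that $\liminf\|u(t)\|_\infty<\theta_1<1$. By Theorem \ref{main1} there is a time at which $u\le\theta_1$ and $\M<\theta_1-\theta_1^p$. From then on, $u\le\theta_1$ and $u_t\le\M(t)-(1-\theta_1^{p-1})u$. So $\|u(t)\|_\infty\to0$.

Let $u\le M\le2^{-\beta}$ for $t\ge t_0$. By Theorem \ref{key}, $u_t\le M/8-u/2$ for $t\ge t_0+K_{1/8}M^{1-p}$. Three units of time later, $u\le M/2$. So the bound is halved in a time $CM^{1-p}$. Summing the geometric series of these times we get $u(t)\le C(t-t_0)^{-\beta}$.

Finally, $\lambda u$ is a subsolution for $\lambda>1$. If the solution with datum $\lambda u_0$ is global, then $u\le1/\lambda$, which excludes the first case.
\end{proof}

We end with the kernels of \cite{TW}, for which we identify the limit of the rescalings $u^k(x,t)=k^{2\beta}u(kx,k^2t)$ of the extremal solutions. In contrast with the absorption problem, the limit does not solve the corresponding local equation.

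\begin{teo}\label{main4}
Let $J\in C_0^\infty$ be radial and $\a=\frac1{2N}\int|x|^2J$. Let $p>1+2/N$ and $(N-2)p<N$, so that $\mu=p'-N/2\in(0,1)$. For every small $c_*>0$ there are $u_0\in C_0^\infty(B_1)$ and a self-similar solution $U=t^{-\beta}\Phi(x/\sqrt t)$, with $0\le\Phi\in L^p$, of
$$
U_t-\a\Delta U=U^p+c_*t^{-\mu}\delta_0\quad\mbox{in }\R^N\times(0,\infty),
$$
such that the solution of \eqref{problem} is global and
$$
\int_{|x|>1/k}|u^k(x,1)-\Phi(x)|^p\,dx\to0\quad\mbox{as }k\to\infty .
$$
\end{teo}
\begin{proof}
We take $u=u_\rho$, where $c_*=(p-1)^{-\mu}|B_\rho|$. Here $|\{\tau>t\}|=|B_\rho|t^{-\mu}$ for large $t$. We first compute the strength of the source:
\begin{equation}\label{strength}
t^\mu\int_{B_\rho}u^p(x,t)\,dx\to c_*\quad\mbox{as }t\to\infty .
\end{equation}
By Theorem \ref{main2}, $J*u\le C\omega(t)\to0$. Then \eqref{stab}, with $v_2=0$ and $y_2^*=1$, shows that $y^*\to1$ uniformly. By \eqref{twosided}, $u\ge1-o(1)$ where $\tau\ge(p-1)t+\sqrt t$. So the lower limit in \eqref{strength} is at least $c_*$.

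Now fix $\theta'\in(\theta,1)$ and put $\sigma'=p(\theta')^{p-1}-1$. After some time $t_0$, the level $\theta'$ can only be crossed downwards. The function $z=y^*-u$ satisfies $z'\ge-z$, so $z(t_0)\ge\theta e^{-t_0-\tau}$. Moreover, $z'\ge\sigma'z$ while $u>\theta'$. Hence $u\le\theta'$ for $t\ge\tau/\sigma'+C_{\theta'}$, and from then on $u_t\le C\omega-(1-(\theta')^{p-1})u$. It follows that, for large $t$, $u\le C_{\theta'}\omega(t)$ where $\tau\le\sigma'(t-\sqrt t)$. Since $\omega^p=o(t^{-\mu})$, the upper limit in \eqref{strength} is at most $(\sigma')^{-\mu}|B_\rho|$. Letting $\theta'\to1$ we obtain \eqref{strength}. The same argument shows that $u\to0$ uniformly in $B_\rho^c$.

Let $U_\a$ be the heat kernel with diffusivity $\a$, and $\alpha=N/(2p')=1-\mu/p'$. Then $\|U_\a(t)\|_p=Ct^{-\alpha}$ and
\begin{equation}\label{betaint}
\int_0^t(t-r)^{-\alpha}r^{-\mu}\,dr=Ct^{-\mu/p}.
\end{equation}
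By the contraction principle, for small $\rho$ the equation
$$
U(t)=\int_0^tU_\a(t-r)*\big(U^p(r)+c_*r^{-\mu}\delta_0\big)\,dr
$$
has a unique nonnegative solution with $\sup_tt^{\mu/p}\|U(t)\|_p\le C\rho^N$. The equation and this norm are invariant under $U\mapsto U^k$, so $U$ is self-similar. We have to prove that
$$
\ell:=\limsup_{t\to\infty}t^{\mu/p}\|u(t)-U(t)\|_{L^p(B_\rho^c)}
$$
is zero. It is finite by \eqref{outer}.

In $B_\rho^c$ we have
$$
u(t)=W(t)*u_0+\int_0^te^{-(t-r)}u^p(r)\,dr+\int_0^tW(t-r)*u^p(r)\,dr .
$$
The first term is $o(t^{-\mu/p})$ in $L^p$, because $\alpha>\mu/p$. So is the second, by \eqref{outer} and the uniform decay of $u$ in $B_\rho^c$. For the third, recall that $t^{N/2}\|W(t)-U_\a(t)\|_\infty\to0$, see \cite{ChChR,IR}. By interpolation with $L^1$, the function
$$
t^\alpha\sup_{|y|\le\rho}\|W(\cdot-y,t)-U_\a(t)\|_p
$$
tends to zero as $t\to\infty$, and it is bounded by \eqref{Wp}. Using \eqref{outer}, \eqref{strength}, \eqref{betaint} and dominated convergence, we get in $L^p(B_\rho^c)$
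$$
u(t)-U(t)=\int_0^tU_\a(t-r)*\big(u^p\one_{B_\rho^c}-U^p\big)(r)\,dr+o(t^{-\mu/p}).
$$
By self-similarity, $\int_{B_\rho}U^p(r)=o(r^{-\mu})$. So H\"older's inequality and \eqref{outer} give
$$
\limsup_{r\to\infty}r^\mu\big\|(u^p\one_{B_\rho^c}-U^p)(r)\big\|_1\le C\rho^{N(p-1)}\ell .
$$
By \eqref{betaint}, $\ell\le C\rho^{N(p-1)}\ell$ with $C$ independent of $\rho$. Hence $\ell=0$ if $\rho$ is small.
\end{proof}

\begin{rem}
If $N\ge2$ the profile $\Phi$ is unbounded at the origin, since $\Phi\ge c_*\int_0^1U_\a(1-r)\,dr$. By Theorem \ref{main3}, the solutions $u_\rho$ lie on the threshold of blow up. For the local equation, threshold solutions with compactly supported data have a single smooth profile in this range of $p$ \cite{Kw}. For \eqref{problem} there is a continuum of singular ones.
\end{rem}

\end{document}
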